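\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\title{On the Uniqueness and Efficiency of Ramsey Equilibrium with Borrowing Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-sector growth model of Ramsey and Becker, in which households differ in patience, utility and wealth, and cannot borrow. We prove that if relative risk aversion is at most $2$ and the elasticity of substitution between capital and labor is at least $1/2$, then exactly one equilibrium starts from each initial distribution of capital, and its aggregate consumption stream is efficient. Examples show that uniqueness fails if either constant is relaxed. Our conditions imply neither gross substitutability nor monotonicity of capital income, and the unique equilibrium need not converge.
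\end{abstract}

\section{Introduction}
A growth model is used to predict how an economy will move from its present state. With a representative household, the prediction is unambiguous, because the equilibrium solves a strictly concave planning problem. With heterogeneous households who cannot borrow, no such planning problem is given in advance. The path of capital then depends on the distribution of wealth, and it is not clear that this distribution determines the path.

The classical model of this kind goes back to Ramsey \cite{RA}, who conjectured that the most patient households would come to own all capital. Becker \cite{B80} formulated the model with borrowing constraints and verified the conjecture for the stationary state. Its perfect foresight equilibria are called Ramsey equilibria,\footnote{See Becker \cite{B06} for a survey.} and their existence was established by Becker, Boyd and Foias \cite{BBF}. Becker and Foias \cite{BF87} showed that every equilibrium converges if capital income increases with the capital stock.

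In general, however, Ramsey equilibria can behave badly. Sorger \cite{SO} found cycles and indeterminacy, and Becker, Dubey and Mitra \cite{BDM} constructed an equilibrium whose aggregate consumption stream is inefficient. Two questions arise. Under which conditions on preferences and technology does each initial distribution of capital lead to only one equilibrium? And under which conditions is every equilibrium efficient, even when it does not converge?

We know of no general answer to the first question, even for a Cobb-Douglas technology and the commonly used relative risk aversion of $2$. Convergence does not answer it, since several paths may lead from one initial state to one limit. In related models with borrowing constraints, the known uniqueness theorems typically rest on gross substitutability, which for separable utility means relative risk aversion of at most $1$; see Toda and Walsh \cite{TW24}. As for the second question, the known conditions on primitives yield efficiency by first showing that the most patient household eventually owns all capital.

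This paper gives one answer to both questions. Suppose that the relative risk aversion of each household is at most $2$, and that the elasticity of substitution in production is at least $1/2$. Then every equilibrium is efficient (Theorem \ref{T1}), and there is exactly one equilibrium from each initial distribution (Theorem \ref{T2}). The number of households and the differences among them are unrestricted, and neither elasticity needs to be constant. It follows that the distribution of capital obeys a continuous law of motion (Corollary \ref{C1}). Each of the two constants is the best possible for uniqueness, given the other (Fact \ref{F1}).

To prove uniqueness, we value two equilibria at the geometric mean of their present value prices. The bound on the technology limits the value of what can be produced at these prices. The bound on risk aversion, together with the borrowing constraints, shows that two different equilibria would jointly consume more than that. This argument requires finite present values, and we must prove that they are finite without knowing the long-run behavior of the economy. We do so by comparing an arbitrary equilibrium with the golden rule.

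Section 2 contains the examples. Section 3 states the model and the assumptions, and Section 4 proves the theorems. Section 5 gives an extension and relates the results to earlier work, and Section 6 concludes.

\section{Motivation}
This section shows what a uniqueness theorem can and cannot achieve. We use a family of economies with constant elasticities.\footnote{The formal definition of equilibrium is in Section 3. The only later result used here is the standard sufficient condition for optimality, Lemma \ref{L1} iii).} There are $n$ households. Each supplies $1/n$ units of labor and has marginal utility $c^{-\gamma}$. The production function is $f=A\varphi$, where
\[\varphi(K)=K(1+K^{\nu})^{-1/\nu},\qquad \nu=\frac1\sigma-1,\qquad 0<\sigma<1.\]
Thus, $\gamma>0$ is the relative risk aversion and $\sigma$ is the elasticity of substitution. Household $1$ has discount factor $b/A$, where $1<b<A$, and owns the initial stock $K_0$. The other households have a small common discount factor.

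We look for equilibria in which only household $1$ saves.\footnote{The reduction to a single saver is familiar; see Becker and Foias \cite{BF94}.} Put $g(K)=K\varphi'(K)$. Then household $1$ consumes $Az_t$, where
\[z_t=g(K_t)+\frac1n\bigl(\varphi(K_t)-g(K_t)\bigr)-\frac1AK_{t+1},\]
and its Euler equation is
\begin{equation}\label{EX}
z_{t+1}\bigl(b\varphi'(K_{t+1})\bigr)^{-1/\gamma}-z_t=0\qquad(t\ge0).
\end{equation}
If we set $1/n=1/A=0$, this becomes
\begin{equation}\label{LIM}
\psi(K_{t+1})=g(K_t),\qquad\mbox{where }\psi(K)=g(K)\bigl(b\varphi'(K)\bigr)^{-1/\gamma}.
\end{equation}
Call a solution of (\ref{LIM}) \textbf{regular} if it stays in a compact subset of $(0,\infty)$, if $\inf_{t\ge1}|\psi'(K_t)|>0$, and if $r_t=g'(K_t)/\psi'(K_{t+1})$ satisfies $\limsup_t|r_tr_{t+1}|<1$.

Every regular solution is uniformly approximated by equilibria with the same $K_0$. To see this, regard the left-hand side of (\ref{EX}) as a map into $\ell^\infty$ of the variables $(K_t)_{t\ge1}\in\ell^\infty$ and $(1/n,1/A)\in\mathbb{R}^2$. It is continuously differentiable near the regular solution and $(0,0)$. At that point, its derivative in the first variable is
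\[(v_t)_{t\ge1}\mapsto\bigl(\psi'(K_{t+1})v_{t+1}-g'(K_t)v_t\bigr)_{t\ge0},\qquad v_0=0.\]
The products $r_t\cdots r_{t+j}$ decay geometrically in $j$, uniformly in $t$, so forward recursion gives a bounded inverse. By the implicit function theorem, for all large $n$ and $A$, equation (\ref{EX}) has a solution as close as we wish to the regular one. Along it, $z_t$, wages and returns are bounded and bounded away from zero. If the other households are impatient enough, consuming the wage satisfies their Euler inequalities. By Lemma \ref{L1} iii), we have an equilibrium.

\begin{fact}\label{F1}
If $1/\gamma+\sigma<1$, then some economy in this family has two different equilibria from the same initial distribution. In particular, this happens if $\gamma>2$ and $\sigma=1/2$, and if $\gamma=2$ and $\sigma<1/2$.
\end{fact}

\begin{proof}[{\bf Proof of Fact \ref{F1}}]
Let $\xi(K)=K^\nu/(1+K^\nu)$, which increases from $0$ to $1$. Since $\varphi'(K)=(1+K^\nu)^{-1-1/\nu}$, we have
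\begin{equation}\label{EL}
\frac{Kg'(K)}{g(K)}=1-\frac{\xi(K)}{\sigma},\qquad
\frac{K\psi'(K)}{\psi(K)}=1-\Bigl(1-\frac1\gamma\Bigr)\frac{\xi(K)}{\sigma}.
\end{equation}
Take $K^*$ with $\xi(K^*)<\sigma$, and let $b=1/\varphi'(K^*)>1$. On $(0,K^*]$, both $g$ and $\psi$ have positive derivatives, and both tend to zero at $0$. Moreover, $g>\psi$ on $(0,K^*)$ and $g(K^*)=\psi(K^*)$. Hence $h=\psi^{-1}\circ g$ is defined on this interval, and $K<h(K)<K^*$ for $0<K<K^*$. Every orbit of $h$ therefore converges to $K^*$. By (\ref{EL}), $0<g'(K^*)/\psi'(K^*)<1$.

Both expressions in (\ref{EL}) have negative limits as $K\to\infty$. Thus, there is $L>K^*$ such that $\psi'(L)<0$ and $\max\{g(L),\psi(L)\}<g(K^*)$. Define $K_0,K_2\in(0,K^*)$ by $g(K_0)=\psi(L)$ and $\psi(K_2)=g(L)$. Then
\[(K_0,h(K_0),h^2(K_0),\ldots)\quad\mbox{and}\quad(K_0,L,K_2,h(K_2),\ldots)\]
are regular solutions of (\ref{LIM}) that differ at date $1$. For large $n$ and $A$, they yield two equilibria of one economy.
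\end{proof}

\begin{fact}\label{F2}
If $\gamma=2$ and $\sigma=1/2$, then some economy in this family has an equilibrium in which $K_t$ does not converge.
\end{fact}

\begin{proof}[{\bf Proof of Fact \ref{F2}}]
With $\xi=K/(1+K)$, we have $g=\xi(1-\xi)$ and $\psi=\xi/\sqrt b$. So (\ref{LIM}) is the logistic equation $\xi_{t+1}=\sqrt b\,\xi_t(1-\xi_t)$. If $\sqrt b=1+\sqrt5$, it has a solution that alternates between $1/2$ and $(1+\sqrt5)/4$. This solution is regular, because $\psi'>0$ and $g'$ vanishes where $\xi=1/2$. An equilibrium sufficiently close to it does not converge.
\end{proof}

By Fact \ref{F1}, the pair of bounds $\gamma\le2$ and $\sigma\ge1/2$ cannot be weakened. By Fact \ref{F2}, a proof of uniqueness under these bounds cannot rely on convergence to the stationary state.

\section{Model and Definitions}
\subsection{Model}
The dates are $t=0,1,\ldots,T$. Our interest is in $T=\infty$, but we also use finite horizons. Household $i\in\{1,\ldots,n\}$ has a discount factor $\beta_i\in(0,1)$, a labor endowment $\ell_i>0$ and an initial stock $k_{i,0}\ge0$. We normalize $\sum_i\ell_i=1$, number the households so that $\beta_1=\max_i\beta_i$, and suppose that $K_0=\sum_ik_{i,0}>0$. Given positive gross returns $R_t$ and wages $w_t$, household $i$ solves
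\begin{align}
\max~~~~~&~\sum_{t=0}^T\beta_i^tu_i(c_{i,t})\nonumber\\
\mbox{subject to }&~c_{i,t}+k_{i,t+1}=R_tk_{i,t}+\ell_iw_t,\label{HP}\\
&~c_{i,t}\ge0,\ k_{i,t+1}\ge0,\nonumber
\end{align}
with $k_{i,T+1}=0$ if $T<\infty$. An infinite sum of utilities is read as the upper limit of its partial sums. A plan is \textbf{optimal} if it is feasible and its utility is finite and maximal.

Output, including undepreciated capital, is $f(K)$. Let
\[R(K)=f'(K),\qquad w(K)=f(K)-Kf'(K).\]
A \textbf{$T$-equilibrium} is a list of plans such that $K_t=\sum_ik_{i,t}>0$ at every date $t\le T$, and each plan is optimal at the prices $R_t=R(K_t)$, $w_t=w(K_t)$. An \textbf{equilibrium} is a $T$-equilibrium with $T=\infty$. Writing $C_t=\sum_ic_{i,t}$ and adding the budget constraints, we get $C_t+K_{t+1}=f(K_t)$.

\vspace{12pt}
\noindent
\textbf{Assumption 1}. Each $u_i:[0,\infty)\to\mathbb{R}\cup\{-\infty\}$ is continuous. On $(0,\infty)$, it is finite and twice continuously differentiable, with $u_i'>0$, $u_i''<0$ and $\lim_{c\to0}u_i'(c)=\infty$.

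\vspace{12pt}
\noindent
\textbf{Assumption 2}. The function $f$ is continuous on $[0,\infty)$ and $f(0)=0$. On $(0,\infty)$, it is twice continuously differentiable, with $f'>0$ and $f''<0$. Moreover, $\lim_{K\to\infty}f'(K)<1<\beta_1\lim_{K\to0}f'(K)$, where the last limit may be infinite.

\vspace{12pt}
\noindent
\textbf{Assumption 3}. $-cu_i''(c)/u_i'(c)\le2$ for all $i$ and all $c>0$.

\vspace{12pt}
\noindent
\textbf{Assumption 4}. $\displaystyle\sigma(K)\equiv-\frac{f'(K)w(K)}{Kf(K)f''(K)}\ge\frac12$ for all $K>0$.

\subsection{Interpretation of the Assumptions}
Assumptions 1 and 2 are standard, and the economies of Section 2 satisfy them. They imply that $w$ is positive and increasing, and that
\begin{equation}\label{PROFIT}
w(K)=\max_{x\ge0}\{f(x)-R(K)x\}.
\end{equation}

Assumption 3 says that $c\sqrt{u_i'(c)}$ is nondecreasing. The number $\sigma(K)$ in Assumption 4 is the elasticity of substitution: the elasticity of $w(K)/R(K)$ is $1/\sigma(K)$. Therefore, Assumption 4 says that $K^2R(K)/w(K)$ is nondecreasing.

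In applications, $f(K)=F(K)+(1-\delta)K$ with $F'>0$ and $0<\delta\le1$. It is then enough to check Assumption 4 for $F$. Indeed, $f$ and $F$ have the same wage function, and
\[\frac{K^2R(K)}{w(K)}=\frac{K^2F'(K)}{w(K)}\Bigl(1+\frac{1-\delta}{F'(K)}\Bigr),\]
where the last factor is nondecreasing. Thus, Assumption 4 holds for Cobb-Douglas technologies and for CES technologies with elasticity at least $1/2$, whatever the depreciation rate.

\subsection{Present Values and Efficiency}
Define the present value prices by $q_0=1$ and $q_t=q_{t-1}/R_t$. For a plan with positive consumption, put
\[\mu_{i,t}=u_i'(c_{i,t}),\qquad\lambda_{i,t}=\beta_i^t\mu_{i,t}/q_t.\]
Summing the budget constraints gives, for $t<\tau$,
\begin{equation}\label{PV}
\sum_{s=t+1}^{\tau}q_s(c_{i,s}-\ell_iw_s)=q_tk_{i,t+1}-q_\tau k_{i,\tau+1}.
\end{equation}

Following \cite{BM,BDM}, we call an equilibrium \textbf{efficient} if there is no nonnegative path with $\tilde K_0=K_0$ and $\tilde C_t+\tilde K_{t+1}=f(\tilde K_t)$ such that $\tilde C_t\ge C_t$ for all $t$, with strict inequality for some $t$.\footnote{This is efficiency in the sense of Malinvaud \cite{MAL}. Pareto optimality cannot be expected when borrowing constraints bind.}

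\section{Results}
\subsection{Lemmas and Their Proofs}
The first lemma collects what we need about one household. We omit the index $i$ in it.

\begin{lem}\label{L1}
Let Assumption 1 hold, and let the prices be positive.
\begin{enumerate}[i)]
\item An optimal plan has $c_t>0$ at every date, and for $1\le t\le T$,
\begin{equation}\label{EULER}
\lambda_t\le\lambda_{t-1},\quad\mbox{with equality if }k_t>0.
\end{equation}
\item An optimal plan satisfies $\ell w_t\mu_t\le\sum_{s=t}^T\beta^{s-t}\mu_sc_s$ at every date.
\item Let $T=\infty$. A feasible plan is optimal if $k_t$ is bounded, $c_t$ stays in a compact subset of $(0,\infty)$, and $(\ref{EULER})$ holds.
\end{enumerate}
\end{lem}

\begin{proof}
For i), suppose that $c_t=0$. If all later consumption is zero, then $c_t$ can be raised at no cost. Otherwise, let $s>t$ be the first later date with $c_s>0$. Then $k_{t+1},\ldots,k_s>0$, and moving a little consumption from $s$ to $t$ is an improvement because $u'(0+)=\infty$. Hence $c_t>0$. Small changes in $k_t$ now give $\mu_{t-1}\ge\beta R_t\mu_t$, with equality if $k_t>0$. This is (\ref{EULER}).

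For ii), note that $\ell w_t\le c_t+k_{t+1}$. So it is enough to show that
\begin{equation}\label{TAIL}
\beta^t\mu_tk_{t+1}\le\sum_{s=t+1}^T\beta^s\mu_sc_s
\end{equation}
when $k_{t+1}>0$. Let $\tau=\inf\{s>t\,|\,k_{s+1}=0\}$. We claim that $q_tk_{t+1}\le\sum_{s=t+1}^\tau q_sc_s$. If $\tau<\infty$, this follows from (\ref{PV}). If $\tau=\infty$ and the left-hand side exceeds the right-hand side by $\varepsilon>0$, then (\ref{PV}) gives $q_sk_{s+1}\ge\varepsilon$ for all $s>t$. The household could then raise $c_{t+1}$ by $\varepsilon/q_{t+1}$ without changing any other consumption, which is impossible. This proves the claim. By (\ref{EULER}), $\lambda_s=\lambda_t$ for $t\le s\le\tau$, and multiplying the claim by $\lambda_t$ gives (\ref{TAIL}).

For iii), take another feasible plan $(\tilde c,\tilde k)$, and put $d_0=0$ and $d_t=q_{t-1}(\tilde k_t-k_t)$. By concavity,
\begin{align*}
\sum_{t=0}^S\beta^t\bigl(u(\tilde c_t)-u(c_t)\bigr)&\le\sum_{t=0}^S\lambda_t(d_t-d_{t+1})\\
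&=\sum_{t=1}^S(\lambda_t-\lambda_{t-1})d_t-\lambda_Sd_{S+1}\le\beta^S\mu_Sk_{S+1},
\end{align*}
where we used (\ref{EULER}) and $\tilde k_t\ge0$. The last term tends to zero.
\end{proof}

The next lemma turns the two elasticity bounds into inequalities between any two states.

\begin{lem}\label{L2}
Let Assumptions 1--4 hold.
\begin{enumerate}[i)]
\item If $c,\hat c,y,\hat y>0$ and $m=\sqrt{u_i'(c)/u_i'(\hat c)}$, then
\begin{equation}\label{CONS}
c+\hat c-2\sqrt{y\hat y}\ge m(c-y)+\frac{\hat c-\hat y}{m}+\Bigl(\sqrt{my}-\sqrt{\hat y/m}\Bigr)^2.
\end{equation}
\item If $K,\hat K>0$, then
\begin{equation}\label{PROD}
f(K)\le K\sqrt{R(K)R(\hat K)}+\sqrt{w(K)w(\hat K)}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The left-hand side of (\ref{CONS}) minus the right-hand side equals
\[c+\hat c-mc-\frac{\hat c}{m}=\frac{(1-m)(mc-\hat c)}{m}.\]
If $c\ge\hat c$, then $m\le1$ by concavity, and $mc\ge\hat c$ by Assumption 3. If $c\le\hat c$, both inequalities are reversed. This proves i).

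For ii), let $J(x)$ be the right-hand side of (\ref{PROD}) with $\hat K=x$. Then $J(K)=f(K)$. Since $w'(x)=-xf''(x)$,
\[J'(x)=-\frac{f''(x)}{2}\sqrt{\frac{w(K)}{R(x)}}\left(x\sqrt{\frac{R(x)}{w(x)}}-K\sqrt{\frac{R(K)}{w(K)}}\right).\]
By Assumption 4, this is nonpositive for $x<K$ and nonnegative for $x>K$. Hence $J$ is minimized at $K$.
\end{proof}

\subsection{Basic Propositions}
In this subsection, we fix $0<\underline K\le M$ with $f(M)\le M$, and consider initial distributions with $K_0\in[\underline K,M]$. By Assumption 2, all large $M$ satisfy $f(M)\le M$.

The existence proof needs a slightly wider notion than equilibrium. A \textbf{weak $T$-equilibrium} consists of numbers $x_t\in(0,M]$ with $x_0=K_0$, and of plans that are optimal at the prices $R_t=R(x_t)$, $w_t=w(x_t)$ and satisfy $K_t\le x_t$ at every date. In this case,
\begin{equation}\label{UP}
C_t+K_{t+1}=R(x_t)K_t+w(x_t)\le f(x_t)\le M.
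\end{equation}
In a $T$-equilibrium, $K_t\le M$ by induction, so it is a weak $T$-equilibrium with $x_t=K_t$.

\begin{prop}\label{P1}
Let Assumptions 1--3 hold. There are $\underline c,\kappa>0$, independent of $T\le\infty$ and of the initial distribution, such that every weak $T$-equilibrium satisfies $c_{i,t}\in[\underline c,M]$ and $x_t\in[\kappa,M]$ for all $i$ and $t$.
\end{prop}

\begin{proof}
We first bound the marginal utility of one household, and then apply the bound twice.

\begin{step}
Fix $i$ and $\omega>0$, and suppose that $w_t\ge\omega$ whenever $t=0$ or $\beta_iR_t<1$. Then $\mu_{i,t}\le E^2$ for all $t$, where
\[E=\frac{M\sqrt{u_i'(M)}}{\ell_i\omega(1-\sqrt{\beta_i})}.\]
\end{step}

\begin{proof}[{\bf Proof of Step 1}]
We omit the index $i$. By Assumption 3, $u(2c)-u(c)\ge cu'(2c)\ge cu'(c)/4$. Thus, $\mu_tc_t\le4(u(2M)-u(c_t))$. Since utility is finite,
\begin{equation}\label{SUM}
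\sum_t\beta^t\mu_tc_t<\infty.
\end{equation}
Call $t$ a record date if $t=0$ or if $\mu_t>\mu_s$ for all $s<t$. At a record date $t\ge1$, the inequality $\mu_{t-1}\ge\beta R_t\mu_t$ implies $\beta R_t<1$. Hence, by Lemma \ref{L1} ii),
\begin{equation}\label{REC}
\ell\omega\mu_t\le\sum_{s=t}^T\beta^{s-t}\mu_sc_s\quad\mbox{at every record date }t.
\end{equation}
For $0<\rho<1$, let $N(\rho)=\sup_t\rho^t\mu_t$. For each $t$, the first maximizer of $\mu_s$ over $s\le t$ is a record date, so this supremum may be taken over record dates only. By (\ref{SUM}) and (\ref{REC}), $N(\beta)<\infty$.

Let $\sqrt\beta\le\rho<1$ and $N(\rho^2)<\infty$. By Assumption 3,
\[\mu_sc_s\le M\sqrt{u'(M)}\sqrt{\mu_s}\le M\sqrt{u'(M)}\sqrt{N(\rho^2)}\,\rho^{-s}.\]
Substituting this into (\ref{REC}) and using $\beta/\rho\le\sqrt\beta$, we get $N(\rho)\le E\sqrt{N(\rho^2)}$. With $\rho_j=\beta^{2^{-j}}$, induction on $j$ gives
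\[\rho_j^t\mu_t\le N(\rho_j)\le E^2\bigl(N(\beta)/E^2\bigr)^{2^{-j}}.\]
Now fix $t$ and let $j\to\infty$.
\end{proof}

\begin{step}
The required constants exist.
\end{step}

\begin{proof}[{\bf Proof of Step 2}]
Let $K^*$ solve $\beta_1f'(K^*)=1$. If $\beta_1R_t<1$, then $x_t>K^*$. Thus, Step 1 applies to household $1$ with $\omega=\min\{w(\underline K),w(K^*)\}$. Since $u_1'(0+)=\infty$, we obtain a uniform positive lower bound for $c_{1,t}$. By (\ref{UP}), $f(x_t)\ge c_{1,t}$, and this gives a uniform lower bound $\kappa>0$ for $x_t$. Step 1 now applies to every household with $\omega=w(\kappa)$, and yields $\underline c$. The upper bound on consumption follows from (\ref{UP}).
\end{proof}

Step 2 is the assertion of the proposition.
\end{proof}
\setcounter{step}{0}

Existence in this model is due to \cite{BBF}. We include a short proof under our assumptions, because we also need the accompanying compactness property.

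\begin{prop}\label{P2}
Let Assumptions 1--3 hold.
\begin{enumerate}[i)]
\item Consider a sequence of $T_j$-equilibria whose initial distributions converge to $k_0\neq0$, where $T_j\to\infty$ and $T_j=\infty$ is allowed. Then a subsequence converges, date by date, to an equilibrium from $k_0$.
\item A $T$-equilibrium exists for every $T\le\infty$ and every initial distribution.
\end{enumerate}
\end{prop}

\begin{proof}
For i), choose $[\underline K,M]$ to contain all the initial aggregate stocks. By Proposition \ref{P1} and a diagonal argument, a subsequence converges date by date, and the limit satisfies the same bounds. The budget constraints and (\ref{EULER}) pass to the limit. By Lemma \ref{L1} iii), the limit is an equilibrium.

For ii), it is enough by i) to treat $T<\infty$. Take $0<\varepsilon<\kappa$, and put $x_0=K_0$. For $x=(x_1,\ldots,x_T)\in[\varepsilon,M]^T$, each household has a unique optimal plan at the prices $R(x_t),w(x_t)$, and this plan is continuous in $x$ by the maximum theorem. Let $K_t(x)$ be the resulting aggregate stock. By Brouwer's theorem, there is $x$ such that
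\[x_t=\min\{M,\max\{\varepsilon,K_t(x)\}\}\qquad(1\le t\le T).\]
If $t<T$ and $K_t(x)\le x_t$, then $K_{t+1}(x)\le f(x_t)\le M$, and so $x_{t+1}=\max\{\varepsilon,K_{t+1}(x)\}$. By induction, we have a weak $T$-equilibrium. Proposition \ref{P1} gives $x_t\ge\kappa>\varepsilon$, and hence $x_t=K_t(x)$ for all $t$.
\end{proof}

\subsection{The Efficiency of Equilibrium}
Our first main result says that present value prices decline quickly in every equilibrium.

\begin{thm}\label{T1}
Let Assumptions 1--4 hold. Then every equilibrium satisfies $\sum_{t=0}^\infty\sqrt{q_t}<\infty$ and is efficient.
\end{thm}

\begin{proof}
Let $K^g$ be the golden rule stock, defined by $f'(K^g)=1$, and let $w^g=w(K^g)$. Then $f(K^g)=w^g+K^g$. Define $\eta=\beta_1^{-1/2}-1>0$ and
\[m_{i,t}=\sqrt{\frac{\mu_{i,t}}{u_i'(\ell_iw^g)}}\qquad(t\ge0),\]
\[B_t=\sum_im_{i,t-1}k_{i,t},\qquad X_t=B_t-K_t-K^g\qquad(t\ge1).\]
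By Proposition \ref{P1}, $B_t$ is bounded and bounded away from zero, and $X_t$ is bounded. We will show that $X_t$ is never positive.

\begin{step}
$X_{t+1}\ge\sqrt{R_t}\,(X_t+\eta B_t)$ for every $t\ge1$.
\end{step}

\begin{proof}[{\bf Proof of Step 1}]
Apply (\ref{CONS}) with $c=c_{i,t}$, $y=\ell_iw_t$ and $\hat c=\hat y=\ell_iw^g$. By the budget constraint,
\[c_{i,t}+\ell_iw^g-2\ell_i\sqrt{w_tw^g}\ge m_{i,t}(R_tk_{i,t}-k_{i,t+1}).\]
If $k_{i,t}>0$, then (\ref{EULER}) gives $m_{i,t}=m_{i,t-1}/\sqrt{\beta_iR_t}$. Since $\beta_i\le\beta_1$, in all cases
\[m_{i,t}R_tk_{i,t}\ge(1+\eta)\sqrt{R_t}\,m_{i,t-1}k_{i,t}.\]
Summing over $i$, we obtain
\begin{equation}\label{S1}
C_t+w^g-2\sqrt{w_tw^g}\ge(1+\eta)\sqrt{R_t}\,B_t-B_{t+1}.
\end{equation}
Next, apply (\ref{PROD}) to the pair $K_t,K^g$ in both orders:
\begin{align*}
C_t+K_{t+1}&\le\sqrt{R_t}\,K_t+\sqrt{w_tw^g},\\
w^g+K^g&\le\sqrt{R_t}\,K^g+\sqrt{w_tw^g}.
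\end{align*}
So the left-hand side of (\ref{S1}) is at most $\sqrt{R_t}(K_t+K^g)-(K_{t+1}+K^g)$. Rearranging gives the claim.
\end{proof}

\begin{step}
If $q_t\ge q_s$ for all $t>s$, then $X_{s+1}<0$.
\end{step}

\begin{proof}[{\bf Proof of Step 2}]
Take any $i$ with $k_{i,s+1}>0$, and let $\tau=\inf\{t>s\,|\,k_{i,t+1}=0\}$. For $s\le t\le\tau$, we have $\lambda_{i,t}=\lambda_{i,s}$, and thus
\[\mu_{i,t}=\mu_{i,s}\,\beta_i^{s-t}q_t/q_s\ge\mu_{i,s}\,\beta_i^{s-t}.\]
It follows that $c_{i,t}\le c_{i,s}$ at these dates. It also follows that $\tau<\infty$, because $\mu_{i,t}$ is bounded.

By (\ref{PROFIT}), $w_t\ge f(K^g)-R_tK^g=w^g+(1-R_t)K^g$. Since $q_tR_t=q_{t-1}$,
\[\sum_{t=s+1}^\tau q_tw_t\ge w^g\sum_{t=s+1}^\tau q_t+K^g(q_\tau-q_s)\ge w^g\sum_{t=s+1}^\tau q_t.\]
Together with (\ref{PV}), this gives
\[c_{i,s}\sum_{t=s+1}^\tau q_t\ge\sum_{t=s+1}^\tau q_tc_{i,t}=q_sk_{i,s+1}+\ell_i\sum_{t=s+1}^\tau q_tw_t>\ell_iw^g\sum_{t=s+1}^\tau q_t.\]
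Hence $c_{i,s}>\ell_iw^g$, that is, $m_{i,s}<1$. This is true of every household with $k_{i,s+1}>0$. Therefore, $B_{s+1}\le K_{s+1}$ and $X_{s+1}\le-K^g$.
\end{proof}

\begin{step}
$\sum_t\sqrt{q_t}<\infty$.
\end{step}

\begin{proof}[{\bf Proof of Step 3}]
Put $G_t=\sqrt{q_{t-1}}\,X_t$. Multiplying the inequality of Step 1 by $\sqrt{q_t}$, we have
\begin{equation}\label{G}
G_{t+1}\ge G_t+\eta\sqrt{q_{t-1}}\,B_t.
\end{equation}
Since $B_t\ge X_t$, this implies $G_{t+1}\ge(1+\eta)G_t$. Suppose that $G_{t_0}>0$ for some $t_0$. Then $G_t>0$ for all $t\ge t_0$, and $G_t\to\infty$. As $X_t$ is bounded, $q_t\to\infty$. So $q_t$ attains its minimum over $t\ge t_0$ at some date $s$, and Step 2 gives $G_{s+1}<0$, a contradiction.

Thus, $G_t\le0$ for all $t$. Summing (\ref{G}), we get $\eta\sum_{t\ge1}\sqrt{q_{t-1}}B_t\le-G_1$. The claim follows because $\inf_tB_t>0$.
\end{proof}

It remains to apply the argument of Malinvaud \cite{MAL}. For any feasible path $(\tilde C,\tilde K)$ from $K_0$, concavity gives $f(\tilde K_t)-f(K_t)\le R_t(\tilde K_t-K_t)$. Hence
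\[\sum_{t=0}^Sq_t(\tilde C_t-C_t)\le q_S(K_{S+1}-\tilde K_{S+1})\le q_SM.\]
By Step 3, the right-hand side tends to zero, and so $\tilde C$ cannot dominate $C$.
\end{proof}
\setcounter{step}{0}

\subsection{The Uniqueness of Equilibrium}
We can now prove our second main result.

\begin{thm}\label{T2}
Let Assumptions 1--4 hold. For every initial distribution of capital, there is exactly one equilibrium. The same is true of $T$-equilibria for every finite $T$.
\end{thm}

\begin{proof}
Existence is in Proposition \ref{P2}. Fix $T\le\infty$, take two $T$-equilibria from the same initial distribution, and mark the second with hats. Define
\[p_t=\sqrt{q_t\hat q_t},\qquad m_{i,t}=\sqrt{\mu_{i,t}/\hat\mu_{i,t}},\]
\[y_{i,0}=R_0k_{i,0}+\ell_iw_0,\qquad y_{i,t}=\ell_iw_t\quad(t\ge1),\]
and define $\hat y_{i,t}$ in the same way. Note that $y_{i,0}=\hat y_{i,0}$. By Proposition \ref{P1}, consumption, capital, $y_{i,t}$, $\hat y_{i,t}$, $m_{i,t}$ and $1/m_{i,t}$ are bounded. If $T=\infty$, then $\sum_tp_t<\infty$ by Theorem \ref{T1}. So all the series below converge absolutely.

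\begin{step}
For every $i$,
\[\sum_{t=0}^Tp_tm_{i,t}(c_{i,t}-y_{i,t})\ge0,\qquad\sum_{t=0}^T\frac{p_t}{m_{i,t}}(\hat c_{i,t}-\hat y_{i,t})\ge0.\]
\end{step}

\begin{proof}[{\bf Proof of Step 1}]
By symmetry, it is enough to prove the first inequality. Omit the index $i$, and put $\theta_t=\sqrt{\lambda_t/\hat\lambda_t}$, so that $p_tm_t=\theta_tq_t$. Put $a_0=0$ and $a_t=q_{t-1}k_t$ for $t\ge1$. The budget constraint reads $q_t(c_t-y_t)=a_t-a_{t+1}$. Therefore, for finite $S\le T$,
\[\sum_{t=0}^Sp_tm_t(c_t-y_t)=\sum_{t=1}^Sa_t(\theta_t-\theta_{t-1})-p_Sm_Sk_{S+1}.\]
If $a_t>0$, then (\ref{EULER}) gives $\lambda_t=\lambda_{t-1}$ and $\hat\lambda_t\le\hat\lambda_{t-1}$, so $\theta_t\ge\theta_{t-1}$. Since $a_t\ge0$, the sum on the right is nonnegative. The last term is zero if $S=T<\infty$, and tends to zero as $S\to\infty$ if $T=\infty$.
\end{proof}

\begin{step}
$\displaystyle\sum_i\sum_{t=0}^Tp_t\Bigl(c_{i,t}+\hat c_{i,t}-2\sqrt{y_{i,t}\hat y_{i,t}}\Bigr)\le0$.
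\end{step}

\begin{proof}[{\bf Proof of Step 2}]
For $t\ge1$, we have $p_t\sqrt{R_t\hat R_t}=p_{t-1}$, and so (\ref{PROD}) gives
\[p_t(C_t+K_{t+1})\le p_{t-1}K_t+p_t\sqrt{w_t\hat w_t}=p_{t-1}K_t+p_t\sum_i\sqrt{y_{i,t}\hat y_{i,t}}.\]
At date $0$, $p_0=1$ and $C_0+K_1=\sum_i\sqrt{y_{i,0}\hat y_{i,0}}$. Add these relations up to a finite date. The capital terms cancel, except for a nonnegative one on the left. It follows that
\[\sum_{t=0}^Tp_tC_t\le\sum_i\sum_{t=0}^Tp_t\sqrt{y_{i,t}\hat y_{i,t}}.\]
The same bound holds for $\hat C_t$, and we add the two.
\end{proof}

\begin{step}
The two equilibria coincide.
\end{step}

\begin{proof}[{\bf Proof of Step 3}]
Apply (\ref{CONS}) to $c_{i,t},\hat c_{i,t},y_{i,t},\hat y_{i,t}$, multiply by $p_t$, and sum over $i$ and $t$. By Steps 1 and 2,
\[\sum_i\sum_{t=0}^Tp_t\Bigl(\sqrt{m_{i,t}y_{i,t}}-\sqrt{\hat y_{i,t}/m_{i,t}}\Bigr)^2\le0.\]
Every term must vanish, which means that
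\begin{equation}\label{KEY}
u_i'(c_{i,t})\,y_{i,t}=u_i'(\hat c_{i,t})\,\hat y_{i,t}\qquad\mbox{for all $i$ and $t$}.
\end{equation}
Suppose that $k_{i,t}=\hat k_{i,t}$ for all $i$, as is the case at $t=0$. Then $R_t=\hat R_t$ and $w_t=\hat w_t$, so $y_{i,t}=\hat y_{i,t}>0$. By (\ref{KEY}) and strict concavity, $c_{i,t}=\hat c_{i,t}$. The budget constraints then give $k_{i,t+1}=\hat k_{i,t+1}$ for all $i$. The claim follows by induction.
\end{proof}

Step 3 is the required uniqueness.
\end{proof}
\setcounter{step}{0}

Consequently, the distribution of capital is a sufficient state variable, and truncating the horizon is a valid way to approximate the equilibrium.

\begin{cor}\label{C1}
Let Assumptions 1--4 hold, and let $D=[0,\infty)^n\setminus\{0\}$. There is a continuous map $H:D\to D$ such that every equilibrium satisfies $k_{t+1}=H(k_t)$, where $k_t=(k_{1,t},\ldots,k_{n,t})$. Moreover, as $T\to\infty$, the $T$-equilibrium from $k_0$ converges date by date to the equilibrium from $k_0$.
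\end{cor}

\begin{proof}
Let $H(k_0)$ be the distribution at date $1$ in the equilibrium from $k_0$. By Proposition \ref{P1} and Lemma \ref{L1}, the part of an equilibrium from date $t$ on is an equilibrium from $k_t$. So Theorem \ref{T2} gives $k_{t+1}=H(k_t)$. In Proposition \ref{P2} i), all subsequential limits are equal by Theorem \ref{T2}, and hence the whole sequence converges. This gives both the continuity of $H$ and the last assertion.
\end{proof}

\section{Discussions}
\subsection{Temporary Changes in Fundamentals}
Growth models are often used to compute the response to an announced temporary shock. That response is also unambiguous.

\begin{cor}\label{C2}
Allow $u_i$, $\ell_i$ and $f$ to depend on the date, but suppose that they are constant from some date $t_1$ on. Suppose that at each date, Assumptions 1--4 hold and the labor endowments are positive and sum to one. Then there is at most one equilibrium from each initial distribution.
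\end{cor}

\begin{proof}
The proof of Lemma \ref{L1} i) does not use stationarity. From date $t_1$ on, any equilibrium is an equilibrium of a stationary economy, to which Proposition \ref{P1} and Theorem \ref{T1} apply. Hence the boundedness and summability used in the proof of Theorem \ref{T2} still hold. The rest of that proof uses only the budget constraints, (\ref{EULER}), and Lemma \ref{L2} at one date at a time.
\end{proof}

\subsection{The Role of the Two Constants}
If $u_i(c)=-1/c$, then (\ref{CONS}) is an equality. If $f(K)=AK/(1+K)$, then (\ref{PROD}) is an equality. These are the cases $\gamma=2$ and $\sigma=1/2$ of Section 2. The proof of Theorem \ref{T2} still works there, because it draws its conclusion from the square in (\ref{CONS}). In particular, the non-convergent path of Fact \ref{F2} is the only equilibrium from its initial distribution, and it is efficient.

Assumption 3 does not imply gross substitutability. For example, a household with $u(c)=-1/c$ that divides a given wealth $y$ between two dates chooses $c_0=y/(1+\sqrt{\beta q_1})$. This falls when the price $q_1$ of later consumption rises.

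\subsection{Comparison with Related Literature}
The closest results on efficiency are those of Becker and Mitra \cite{BM} and Becker, Dubey and Mitra \cite{BDM}. The former verify Malinvaud's criterion when the most patient household is eventually unconstrained. The latter ensure this by maximal income monotonicity, which weakens the condition of \cite{BF87}, and show by example that efficiency can fail in general. Our assumptions neither imply those monotonicity conditions nor follow from them. Theorem \ref{T1} needs no information about who owns capital in the long run, and it covers equilibria that fluctuate forever. In continuous time, Mitra and Sorger \cite{MS} proved that all equilibria converge and are efficient. Fact \ref{F2} shows that convergence fails in discrete time even under our assumptions.

On uniqueness, Becker and Foias \cite{BF94} analyzed the dynamics near the stationary state, and Sorger \cite{SO} showed that equilibria can be indeterminate. Thus, the possibility of multiplicity is not new. What Fact \ref{F1} adds is that it occurs arbitrarily close to our bounds. For exchange economies with collateral or solvency constraints, Gottardi and Kubler \cite{GK} and Bloise and Citanna \cite{BC} obtained uniqueness under gross substitutability. Light \cite{LI} proved uniqueness of the stationary equilibrium of a Bewley-Aiyagari economy with risk aversion at most $1$, and Ndiaye \cite{ND} proved uniqueness of transition paths in a Huggett economy conditional on intertemporal gross substitutability. These four papers treat risk, which our model does not have. On the other hand, Theorem \ref{T2} concerns entire paths with capital accumulation and dispenses with gross substitutability.

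Without borrowing constraints, Mas-Colell \cite{MC} derived uniqueness in production economies from elasticities of substitution of at least $1$. The bound $2$ on risk aversion is known from exchange economies with two consumers and two goods. Chipman \cite{CH} obtained it in a symmetric case, and Loi and Matta \cite{LM} removed the symmetry, answering a question of Toda and Walsh \cite{TW17}. Further conditions for Walrasian economies are given in the survey \cite{TW24} and in the recent preprints \cite{WA,HE}. Such results concern consumers with a single budget constraint. In a Ramsey equilibrium, a household has a separate budget for each spell of positive wealth, the spells may differ between equilibria, and the value of the aggregate endowment is not known in advance to be finite. Step 1 in the proof of Theorem \ref{T2} deals with the first two difficulties, and Theorem \ref{T1} with the third.

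\section{Concluding Remarks}
We have shown that the Ramsey model with borrowing constraints has a unique equilibrium, and that this equilibrium is efficient, when relative risk aversion is at most $2$ and the elasticity of substitution is at least $1/2$. Neither bound can be relaxed in the uniqueness theorem while the other is kept.

Three questions remain. First, a higher elasticity in production may compensate for higher risk aversion. Our results leave open the pairs with $1/\gamma+\sigma\ge1$ that violate one of the two bounds, including Cobb-Douglas technology with $\gamma>2$.

Second, Fact \ref{F1} concerns uniqueness only. We do not know whether the constants are also the best possible for efficiency.

Third, Step 1 in the proof of Theorem \ref{T2} uses the fact that the multiplier of a saver is constant from one date to the next. With uninsurable risk, it is constant only in expectation, and our argument does not apply.

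\end{document}
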